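\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\uD}{\underline{\mathbb{D}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dM}{d_{M_1'}}

\title{A short proof of sample-path large deviations\\ for heavy-tailed affine recursions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Rhee and Zwart obtained sample-path large deviations, with any number of big jumps, for the partial sums of the recursion $X_{n+1}=A_{n+1}X_n+B_{n+1}$ under Kesten's condition. We prove their one-sided and two-sided theorems by one short argument. Restarting the recursion from zero whenever it passes a high level splits it into a bounded part and pieces of constant sign, and optional stopping gives the intensity of the jumps. The only result on heavy tails that we use is the Kesten--Goldie theorem. No minorization condition is needed, and $B_n$ only needs a moment of the order of the tail index.
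\end{abstract}

\section{Introduction}

Consider the real-valued Markov chain
\begin{equation}\label{eq:rec}
X_{n+1}=A_{n+1}X_n+B_{n+1},\qquad n\ge0,
\end{equation}
where the $(A_n,B_n)$ are independent copies of a pair $(A,B)$ with $A\ge 0$. If $\E A^\alpha=1$ for some $\alpha>1$, then under mild further conditions the stationary law $\pi$ has tails of order $x^{-\alpha}$ \cite{goldie,kesten}. The process
\begin{equation}\label{eq:Xbar}
\bar X_n(t)=\frac1n\sum_{i=0}^{\lfloor nt\rfloor-1}X_i,\qquad t\in[0,1],
\end{equation}
typically stays near the line of slope $\mu=\E B/(1-\E A)$. We study the probability that it follows some other path.

A random walk with regularly varying steps deviates from its mean most cheaply through one big step; see \cite{nagaev} for the endpoint and \cite{hult} for the path. Events that require several big steps were treated in \cite{rbz}, and by point process methods in \cite{dtw}. Extensions to cluster and Hawkes processes appear in \cite{bw,blwz}. For the recursion \eqref{eq:rec}, a jump builds up over many steps. Its effect on the endpoint $\bar X_n(1)$ was determined in \cite{bdmz,mw}.

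The sample-path problem for \eqref{eq:rec} was solved by Chen, Rhee and Zwart \cite[Theorems 3.2 and 3.3]{crz}. They showed that if a set $E$ of paths is at positive $M_1'$ distance from all paths with drift $\mu$ and fewer than $j$ jumps, then
\begin{equation}\label{eq:intro}
\mathbf C_j(E^\circ)\le\liminf_{n\to\infty}n^{j(\alpha-1)}\P(\bar X_n\in E)
\le\limsup_{n\to\infty}n^{j(\alpha-1)}\P(\bar X_n\in E)\le\mathbf C_j(E^-),
\end{equation}
where $\mathbf C_j$ is an explicit measure on paths with $j$ jumps. Theirs is the only proof known to us. It cuts the chain into regeneration cycles, finds the tail of the area of a cycle by a change of measure, and transfers the theorem of \cite{rbz} through two asymptotic equivalences. When $B$ takes both signs, a further induction controls the changes of sign inside a cycle, and all moments of $B$ are assumed finite.

We use the linearity of \eqref{eq:rec} in place of regeneration. Take a level $u$ slightly below $n$, and let $V_i$ follow \eqref{eq:rec}, except that it is reset to zero whenever it would leave $[-u,u]$. If $T_1<T_2<\cdots$ are the reset times, then
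\[
X_i=V_i+X_{T_k}A_{T_k+1}\cdots A_i,\qquad T_k\le i<T_{k+1}.
\]
The first term is bounded and produces the drift. The second has constant sign and dies out quickly, so each reset produces at most one jump. A union bound controls the number and spacing of the resets, and optional stopping gives the law of the jumps. Changes of sign need no separate treatment. As a result, \eqref{eq:intro} holds without a minorization condition and with only $\E|B|^\alpha<\infty$.

Several ingredients come from earlier work. Approximating the area of an excursion by its first-passage value times an independent perpetuity goes back to Kesten, Kozlov and Spitzer \cite{kks}, and is also used in \cite{crz}. Cutting the memory of the recursion at a logarithmic lag, so that exponential inequalities apply, is done in \cite{bdmz}. The drift of the $\alpha$-th moment is the integrand in Goldie's constant \cite{goldie}, and the resulting linear growth of that moment is used in \cite{bjmw}. Merging nearby jumps of equal sign is the classical use of the $M_1$ topology \cite{at}, and passing from jump times and sizes to paths follows the pattern of \cite{dtw,rbz}. Our contribution is the restart decomposition, which lets these tools handle any number of jumps of either sign.

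Section~\ref{sec:prelim} collects notation and tools, and Section~\ref{sec:main} states the results. Sections~\ref{sec:pfprelim} and~\ref{sec:pfmain} contain the whole proof of \eqref{eq:intro}. Section~\ref{sec:pfcycle} serves only to match our constants with those of \cite{crz}.

\section{Preliminaries}\label{sec:prelim}

The following assumption is in force throughout. The two lemmas of this section are proved in Section~\ref{sec:pfprelim}.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item $A\ge0$, and the law of $\log A$ given $A>0$ is nonarithmetic.
\item For some $\alpha>1$ we have $\E A^\alpha=1$, $\E A^\alpha\log^+A<\infty$ and $\E|B|^\alpha<\infty$.
\item No $x\in\R$ satisfies $Ax+B=x$ almost surely.
\item $X_0$ is independent of $(A_n,B_n)_{n\ge1}$, and $\P(|X_0|>y)=O(y^{-\alpha})$ as $y\to\infty$.
\end{enumerate}
\end{assumption}

Since $A$ is not constant, Jensen's inequality gives $a:=\E A<1$. We write $\P_v$ when $X_0=v$. The letters $c$ and $C$, without subscripts, denote positive constants that do not depend on $n$ and may change from line to line.

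\subsection{The Kesten--Goldie theorem and restarted chains}

Set $X_{-1}=0$ and $(A_0,B_0)=(1,X_0)$. For $-1\le s\le i$ define
\[
\Pi_{s,i}=A_{s+1}\cdots A_i,\qquad X_{s,i}=\sum_{l=s+1}^iB_l\Pi_{l,i}.
\]
Thus $X_{s,\cdot}$ is the chain restarted from zero at time $s$, and $X_{-1,i}=X_i$. By linearity,
\begin{equation}\label{eq:lin}
X_{s,i}=X_{l,i}+X_{s,l}\Pi_{l,i},\qquad s\le l\le i.
\end{equation}
For $s\ge0$ let $Y_s=\sum_{i\ge s}\Pi_{s,i}$. Finally, put $h_\pm(y)=\max(\pm y,0)^\alpha$ and
\begin{equation}\label{eq:g}
g_\pm(y)=\E[h_\pm(Ay+B)-h_\pm(Ay)]=\E h_\pm(Ay+B)-h_\pm(y).
\end{equation}

\begin{result}[Theorem 4.1 of \cite{goldie}]\label{res:KG}
Under conditions 1 and 2 of Assumption~\ref{ass}, the chain has a unique stationary law $\pi$, which is the law of $\sum_{l\ge1}B_l\Pi_{0,l-1}$. As $y\to\infty$,
\[
y^\alpha\,\pi\{x\colon\pm x>y\}\to c_\pm=\frac{\int g_\pm\,d\pi}{\alpha\,\E A^\alpha\log A}\in[0,\infty).
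\]
If condition 3 also holds, then $c_++c_->0$.
\end{result}

Taking $B\equiv1$ gives a constant $C_\infty\in(0,\infty)$ such that
\begin{equation}\label{eq:Ytail}
\P(Y_0>y)\sim C_\infty y^{-\alpha},\qquad y\to\infty.
\end{equation}

\begin{lemma}\label{lem:basic}
The law of $X_{0,i}$ converges weakly to $\pi$ as $i\to\infty$. Uniformly in $s$, $i$ and $y>0$,
\begin{equation}\label{eq:tail}
\P(|X_{s,i}|>y)\le Cy^{-\alpha},\qquad \P(Y_s>y)\le Cy^{-\alpha}.
\end{equation}
The functions $g_\pm$ are continuous, and $|g_\pm(y)|\le C(1+|y|^{\alpha-1})$.
\end{lemma}

\subsection{\texorpdfstring{The $M_1'$ metric and $\mathbb M$-convergence}{The M1' metric and M-convergence}}

Let $\D$ be the space of c\`adl\`ag functions on $[0,1]$. Complete the graph of $\xi\in\D$ by a vertical segment from $\xi(t-)$ to $\xi(t)$ at each $t$, with $\xi(0-)=0$. A parametric representation of $\xi$ is a continuous map from $[0,1]$ onto this curve that runs through it in order, possibly with pauses. The distance $\dM(\xi,\zeta)$ is the infimum of the uniform distances between representations of $\xi$ and $\zeta$, with the maximum norm on the plane. We equip $\D$ with this metric. It is dominated by the $M_1$ metric, so $\dM(\xi,\zeta)\le\|\xi-\zeta\|_\infty$; see \cite[Section 12.3]{whitt}.

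\begin{lemma}\label{lem:merge}
Let $0\le a_1<b_1\le a_2<\dots\le a_N<b_N\le1$. Suppose that $\zeta\in\D$ has $\zeta(0)=0$, is monotone on each $[a_k,b_k]$, and is constant on $[0,a_1]$, on each $[b_k,a_{k+1}]$ and on $[b_N,1]$. Then, for any distinct points $t_k\in[a_k,b_k]$,
\[
\dM\Big(\mu\,\id+\zeta,\ \mu\,\id+\sum_{k=1}^N\big(\zeta(b_k)-\zeta(a_k)\big)\one_{[t_k,1]}\Big)\le(1+|\mu|)\max_k(b_k-a_k).
\]
\end{lemma}

A set $E$ is \emph{bounded away} from $\mathbb C\subseteq\D$ if $\dM(E,\mathbb C)>0$. We write $\nu_n\to\nu$ in $\mathbb M(\D\setminus\mathbb C)$ if every Borel set $E$ bounded away from $\mathbb C$ satisfies
\[
\nu(E^\circ)\le\liminf_{n\to\infty}\nu_n(E)\le\limsup_{n\to\infty}\nu_n(E)\le\nu(E^-)<\infty,
\]
where $E^\circ$ and $E^-$ are the interior and the closure. This is the portmanteau form of $\mathbb M$-convergence \cite[Theorem 2.1]{lrr}.

\section{Main results}\label{sec:main}

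The intensities of upward and downward jumps are
\begin{equation}\label{eq:kappa}
\kappa_\pm=C_\infty\int g_\pm\,d\pi=\alpha\,\E[A^\alpha\log A]\,C_\infty\,c_\pm .
\end{equation}
In particular, $\kappa_\pm>0$ exactly when $c_\pm>0$. Let $\nu_\alpha$ be the measure on $(0,\infty)$ with $\nu_\alpha(x,\infty)=x^{-\alpha}$, and let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$. For integers $p,q\ge0$ define a measure on $\D$ by
\[
C^\mu_{p,q}(\,\cdot\,)=\frac1{p!\,q!}\,\E\,\nu_\alpha^{\otimes(p+q)}\Big\{x\colon\mu\,\id+\sum_{k=1}^px_k\one_{[U_k,1]}-\sum_{k=p+1}^{p+q}x_k\one_{[U_k,1]}\in\cdot\,\Big\},
\]
where $C^\mu_{0,0}$ is the unit mass at $\mu\,\id$. For $j\ge1$, let $\uD^\mu_{\ll j}$ consist of the paths $\xi=\mu\,\id+\sum_{k=1}^{j-1}x_k\one_{[t_k,1]}$ with $x_k\in\R$ and $t_k\in[0,1]$. Let $\uD^\mu_{<j}$ consist of those for which $\xi-\mu\,\id$ is nondecreasing on $[0,1]$. For $j=0$ both sets are empty.

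\subsection{One-sided large deviations}\label{sec:one}

If $B\ge0$, then $\pi$ lives on $[0,\infty)$, so $\kappa_-=0<\kappa_+$.

\begin{theorem}\label{thm:one}
Let Assumption~\ref{ass} hold and let $B\ge0$.
\begin{enumerate}
\item For every $j\ge1$,
\[
n^{j(\alpha-1)}\P(\bar X_n\in\cdot\,)\to\kappa_+^jC^\mu_{j,0}\qquad\text{in }\mathbb M(\D\setminus\uD^\mu_{<j}).
\]
\item Let $E$ be a Borel set, and suppose there is a least $j\ge0$ for which $E$ meets $\uD^\mu_{<j+1}$. If $E$ is bounded away from $\uD^\mu_{<j}$, then \eqref{eq:intro} holds with $\mathbf C_j=\kappa_+^jC^\mu_{j,0}$.
\end{enumerate}
\end{theorem}

\subsection{Two-sided large deviations}\label{sec:two}

For general $B$ the limit measure is
\begin{equation}\label{eq:Cj}
\mathbf C_j=\sum_{p+q=j}\kappa_+^p\kappa_-^qC^\mu_{p,q}.
\end{equation}

\begin{theorem}\label{thm:two}
Let Assumption~\ref{ass} hold.
\begin{enumerate}
\item For every $j\ge1$,
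\[
n^{j(\alpha-1)}\P(\bar X_n\in\cdot\,)\to\mathbf C_j\qquad\text{in }\mathbb M(\D\setminus\uD^\mu_{\ll j}).
\]
\item Let $E$ be a Borel set, and suppose there is a least $j\ge0$ for which $E$ meets $\uD^\mu_{\ll j+1}$. If $E$ is bounded away from $\uD^\mu_{\ll j}$, then \eqref{eq:intro} holds.
\end{enumerate}
\end{theorem}

\subsection{The constants and the area under a regeneration cycle}\label{sec:cycle}

In \cite{crz} the constants are expressed through regeneration. The additional assumption made there provides $d,\theta>0$ and a probability measure $\phi$ such that
\begin{equation}\label{eq:minor}
\pi[-d,d]>0\qquad\text{and}\qquad\P_v(X_1\in\cdot\,)\ge\theta\phi\quad\text{for }|v|\le d.
\end{equation}
Let $X_0\sim\phi$. Let $r_1$ be the first regeneration time of the split chain, which after each visit to $[-d,d]$ draws its next state from $\phi$ with probability $\theta$. Put $\mathfrak R=\sum_{i=0}^{r_1-1}X_i$. Let $\P^\alpha$ be the measure with density $\Pi_{0,i}^\alpha$ on the history up to time $i$, and let $Z=X_0+\sum_{i\ge1}B_i/\Pi_{0,i}$.

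\begin{proposition}\label{prop:cycle}
Under Assumption~\ref{ass} and \eqref{eq:minor}, the limits $C_\pm=\lim_{y\to\infty}y^\alpha\P(\pm\mathfrak R>y)$ exist, and
\[
\kappa_\pm=C_\pm/\E r_1 .
\]
If $A>0$ almost surely, then also $C_\pm=C_\infty\E^\alpha[h_\pm(Z);\,r_1=\infty]$.
\end{proposition}

\begin{remark}
By Proposition~\ref{prop:cycle}, our theorems contain Theorems 3.2 and 3.3 of \cite{crz}, subject to three corrections to the statements in the arXiv version of that paper.
\begin{enumerate}
\item The factor printed as $(\E r_1)^j$ should be $(\E r_1)^{-j}$, in line with the $n/\E r_1$ steps of the random walk used in the proof there. The product $C_\pm\E r_1=\kappa_\pm(\E r_1)^2$ depends on the choice of $\theta$, while the law of $\bar X_n$ does not.
\item In $C^\mu_{p,q}$ the upward and downward jump sizes are to be ordered separately, as in \cite{rbz}, which amounts to our factor $1/(p!\,q!)$. Also, the excluded sets in part 2 of both theorems carry the drift $\mu$.
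\item If $\P(A=0)>0$, then $C_\pm$ must be read as the tail constants of $\mathfrak R$, because the formula involving $Z$ can fail. In that case $\E^\alpha|B_i/\Pi_{0,i}|^\alpha=\E[|B_i|^\alpha;\Pi_{0,i}>0]$ decays geometrically, so $\E^\alpha|Z|^\alpha<\infty$. On the other hand, $C_++C_-\ge(\kappa_++\kappa_-)/\theta$ is unbounded as $\theta\downarrow0$.
\end{enumerate}
\end{remark}

\section{Proofs of Section~\ref{sec:prelim}}\label{sec:pfprelim}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
For $s\ge0$, reversing the order of the pairs $(A_l,B_l)$ shows that $X_{s,i}$ has the law of $\sum_{l=1}^{i-s}B_l\Pi_{0,l-1}$. This gives the weak convergence. It also gives \eqref{eq:tail} for $s\ge0$, by Result~\ref{res:KG} applied to $(A,|B|)$ and to $(A,1)$. For $s=-1$, use $X_i=X_{0,i}+X_0\Pi_{0,i}$ and
\[
\P(|X_0|\Pi_{0,i}>y)\le Cy^{-\alpha}\E\Pi_{0,i}^\alpha=Cy^{-\alpha}.
\]
The claims about $g_\pm$ follow from $|h_\pm(Ay+B)-h_\pm(Ay)|\le\alpha|B|(A|y|+|B|)^{\alpha-1}$, H\"older's inequality and dominated convergence.
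\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
First let $\mu=0$. Both completed graphs pass through the points $(a_k,\zeta(a_k))$ and $(b_k,\zeta(b_k))$. Between these two points, the first graph is a monotone arc, and the second consists of a horizontal, a vertical and another horizontal segment. Let the first representation pause while the second runs along the horizontal segments. Let the second run along the vertical segment at the current height of the first. Elsewhere the graphs coincide, and the representations move together. The heights then agree throughout, and the times differ by at most $\max_k(b_k-a_k)$. For general $\mu$, add $\mu$ times the time coordinate to the height in each representation.
\end{proof}

\section{Proofs of Sections~\ref{sec:one} and~\ref{sec:two}}\label{sec:pfmain}

Fix $j\ge1$, let $n$ be large, and set
\[
\lambda_n=n^{1-\alpha},\qquad m=\lceil(\log n)^2\rceil,\qquad u=n^{1-\eta},\qquad\text{where }\eta=\frac{\min(1,\alpha-1)}{4j\alpha}.
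\]
Then $mu=o(n)$, the quantity $a^m$ decays faster than every power of $n$, and
\begin{equation}\label{eq:scales}
(nu^{-\alpha})^{j+1}=o(\lambda_n^j),\qquad(nu^{-\alpha})^k\le n^{1/4}\lambda_n^k\ \ (0\le k\le j),\qquad u^{-\alpha/2}\le n^{-3/8}.
\end{equation}
An event is \emph{negligible} if its probability is $o(\lambda_n^j)$.

Define the reset times, their spacings and their number by
\[
T_0=-1,\quad T_k=\inf\{i>T_{k-1}\colon|X_{T_{k-1},i}|>u\},\quad\tau_k=T_k-T_{k-1},\quad N=\max\{k\colon T_k<n\}.
\]
Variables evaluated at $T_k$ will only be used where $T_k<\infty$. For $T_k\le i<T_{k+1}$ put $V_i=X_{T_k,i}$. By \eqref{eq:lin},
\begin{equation}\label{eq:decomp}
X_i=V_i+X_{T_k}\Pi_{T_k,i},\qquad|V_i|\le u,\qquad T_k\le i<T_{k+1}.
\end{equation}
For fixed times $-1=i_0<i_1<\dots<i_k$, the variables $X_{i_{l-1},i_l}$ are independent. Hence \eqref{eq:tail} gives
\begin{equation}\label{eq:count}
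\P(T_1=i_1,\dots,T_k=i_k)\le\prod_{l=1}^k\P(|X_{i_{l-1},i_l}|>u)\le(Cu^{-\alpha})^k.
\end{equation}
The jump attached to the $k$-th reset is
\[
W_k=X_{T_{k-1},T_k}\,\hat Y_{T_k},\qquad\text{where }\hat Y_s=\sum_{i=s}^{s+m-1}\Pi_{s,i}.
\]
Let $\Xi_n=(\tau_k/n,W_k/n)_{k=1}^j$. For nonnegative $t_k$ with $t_1+\dots+t_j\le1$, define
\[
\Phi\big((t_k,x_k)_{k=1}^j\big)=\mu\,\id+\sum_{k=1}^jx_k\one_{[t_1+\dots+t_k,\,1]}.
\]
Note that $\Phi(\Xi_n)$ is defined exactly when $N\ge j$. The proof has two parts.
\begin{itemize}
\item Proposition~\ref{prop:path} shows that $\bar X_n$ is close either to a path with fewer than $j$ jumps or to $\Phi(\Xi_n)$.
\item Proposition~\ref{prop:jumps} gives the asymptotic law of $\Xi_n$.
\end{itemize}

\begin{proposition}\label{prop:path}
Let $\epsilon>0$. Outside a negligible event, one of the following holds:
\begin{enumerate}
\item[(a)] $N<j$ and $\dM(\bar X_n,\uD^\mu_{\ll j})\le\epsilon$;
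\item[(b)] $N=j$, $\min_{k\le j}\tau_k>2m$ and $\dM(\bar X_n,\Phi(\Xi_n))\le\epsilon$.
\end{enumerate}
If $B\ge0$, we may replace $\uD^\mu_{\ll j}$ by $\uD^\mu_{<j}$ in (a), and add $W_1,\dots,W_j>0$ to (b).
\end{proposition}

\begin{proposition}\label{prop:jumps}
For all $t_k\in(0,1]$, $x_k>0$ and signs $\sigma_k$,
\[
\lambda_n^{-j}\,\P\big(2m<\tau_k\le nt_k\text{ and }\sigma_kW_k>nx_k\text{ for }1\le k\le j\big)\to\prod_{k=1}^jt_k\kappa_{\sigma_k}x_k^{-\alpha}.
\]
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:two}]
Let $\mathbb C$ be $\uD^\mu_{<j}$ in the one-sided case and $\uD^\mu_{\ll j}$ in the two-sided case. Let $E$ be a Borel set with $\dM(E,\mathbb C)>2\delta>0$. For $0<\epsilon\le\delta$ write
\[
E_\epsilon=\{\xi\colon\dM(\xi,E)\le\epsilon\},\qquad E^{-\epsilon}=\{\xi\colon\dM(\xi,E^c)>\epsilon\}.
\]
Let $\nu$ be the measure on $\R\setminus\{0\}$ with $\nu\{y\colon\pm y>x\}=\kappa_\pm x^{-\alpha}$, and let $\Lambda=(\mathrm{Leb}\otimes\nu)^{\otimes j}$. The image of $\Lambda$ under $\Phi$ is $\mathbf C_j$. Indeed, passing from the $t_k$ to their partial sums has Jacobian one, forgetting the order of the times gives a factor $1/j!$, and there are $\binom jp$ ways to choose $p$ upward jumps.

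On $K=([0,1]\times\{|x|>\delta\})^j$ the measure $\Lambda$ is finite. Proposition~\ref{prop:jumps} gives convergence of distribution functions and total masses for each choice of signs. Hence $\lambda_n^{-j}\P(\Xi_n\in\cdot\,,\min_{k\le j}\tau_k>2m)$ converges weakly to $\Lambda$ on $K$. The map $\Phi$ is continuous wherever all $t_k>0$ and $\sum_kt_k<1$, and the boundary of this region is $\Lambda$-null. By the continuous mapping theorem, the measures
\[
\Gamma_n=\lambda_n^{-j}\,\P\Big(N\ge j,\ \min_{k\le j}\tau_k>2m,\ \Xi_n\in K,\ \Phi(\Xi_n)\in\cdot\,\Big)
\]
converge weakly on $\D$ to the finite measure $\Gamma=\Lambda(K\cap\Phi^{-1}(\cdot))$.

Deleting the $k$-th jump of $\Phi((t_k,x_k)_k)$ moves this path by at most $|x_k|$. The result lies in $\mathbb C$, provided that in the one-sided case all jumps are positive. So if the path lies in $E_\delta$, then every $|x_k|$ exceeds $\delta$. Since $\kappa_-=0$ in the one-sided case, it follows in both cases that $\Gamma=\mathbf C_j$ on subsets of $E_\delta$. Together with Proposition~\ref{prop:path}, it also follows that
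\[
\Gamma_n(E^{-\epsilon})-o(1)\le\lambda_n^{-j}\P(\bar X_n\in E)\le\Gamma_n(E_\epsilon)+o(1).
\]
Here alternative (a) is excluded by $N\ge j$ for the lower bound, and by $\bar X_n\in E$ for the upper bound. Let $n\to\infty$, and then let $\epsilon\downarrow0$. The open sets $E^{-\epsilon}$ increase to $E^\circ$ and the closed sets $E_\epsilon$ decrease to $E^-$, so we obtain \eqref{eq:intro}.

This proves part 1 of both theorems, and part 2 for $j\ge1$. Part 1 with $j=1$ shows that $\bar X_n\to\mu\,\id$ in probability, which gives part 2 for $j=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:path}}

\emph{Step 1: two negligible events.} By \eqref{eq:count} and \eqref{eq:scales}, the event $N>j$ is negligible. Only $O(mn^{j-1})$ values of $(T_1,\dots,T_j)$ below $n$ have $\min_{k\le j}\tau_k\le2m$ or $T_j+m>n$. Their total probability is $O(mn^{-3/4}\lambda_n^j)$. We may therefore assume that
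\begin{equation}\label{eq:spaced}
N<j,\qquad\text{or else}\qquad N=j,\quad\min_{k\le j}\tau_k>2m,\quad T_j+m\le n.
\end{equation}
We may also assume that
\begin{equation}\label{eq:forget}
(n+|X_s|)\sum_{i\ge s+m}\Pi_{s,i}\le1\qquad\text{for all }0\le s\le n,
\end{equation}
since by Markov's inequality this fails with probability at most $Cn^2a^m$. All error terms below are deterministic.

\medskip
\emph{Step 2: the bounded part.} For $m\le i<n$, let $\xi_i$ be the point of $[-u,u]$ nearest to $X_{i-m,i}$. These variables have a common law. By Lemma~\ref{lem:basic}, its mean tends to $\int x\,d\pi=\mu$, and its variance is at most $u\E|\xi_i|\le Cu$. Within each residue class modulo $m$ the $\xi_i$ are independent, and there are at most $n/m$ of them. By Bernstein's inequality, a given centred partial sum within a class exceeds $n/m^2$ in absolute value with probability at most $2\exp(-cn/(m^3u))$. There are at most $n$ such sums. So, outside a negligible event,
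\[
\max_{l\le n}\Big|\sum_{m\le i<l}(\xi_i-\E\xi_i)\Big|\le n/m.
\]
If $i\ge m$ and no reset falls in $(i-m,i]$, then $V_i=X_{i-m,i}+V_{i-m}\Pi_{i-m,i}$. Since $|V_i|\le u$, \eqref{eq:forget} then gives $|V_i-\xi_i|\le u/n$. At most $(j+1)m$ indices remain, and each contributes $O(u)$. Hence
\begin{equation}\label{eq:drift}
\max_{l\le n}\Big|\sum_{i=0}^{l-1}V_i-\mu l\Big|=o(n).
\end{equation}

\emph{Step 3: the jumps.} For $1\le k\le N$ let $e_k=\min(T_k+m,T_{k+1},n)$, and define
\[
\zeta(t)=\frac1n\sum_{k=1}^N\ \sum_{T_k\le i<e_k}X_{T_k}\Pi_{T_k,i}\one_{\{i+1\le nt\}},\qquad W_k'=\sum_{T_k\le i<e_k}X_{T_k}\Pi_{T_k,i}.
\]
By \eqref{eq:decomp}, \eqref{eq:forget} and \eqref{eq:drift}, we have $\|\bar X_n-\mu\,\id-\zeta\|_\infty=o(1)$. Because $A\ge0$, the path $\zeta$ is monotone on each interval $[T_k/n,e_k/n]$. These intervals have length at most $m/n$, so Lemma~\ref{lem:merge} gives
\begin{equation}\label{eq:approx}
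\dM\Big(\bar X_n,\ \mu\,\id+\frac1n\sum_{k=1}^NW_k'\one_{[(T_k+1)/n,\,1]}\Big)=o(1).
\end{equation}
If $N<j$, this proves (a). In the other case of \eqref{eq:spaced} we have $e_k=T_k+m$, and \eqref{eq:lin} gives
\[
W_k'-W_k=X_{T_{k-1}}\sum_{T_k\le i<e_k}\Pi_{T_{k-1},i}.
\]
This vanishes for $k=1$, and is at most $1$ in absolute value for $k\ge2$ by \eqref{eq:forget}. Since $T_k+1=\tau_1+\dots+\tau_k$, (b) follows from \eqref{eq:approx}.

\medskip
\emph{Step 4: the case $B\ge0$.} If $X_0\ge0$, all $W_k$ and $W_k'$ are positive and we are done. For general $X_0$, we still have $X_{s,i}\ge0$ for $s\ge0$. Thus $X_{T_1}<0$ forces $X_0\Pi_{0,T_1}<-u$. Likewise, for $k\ge2$, $X_{T_k}<0$ forces $X_{T_{k-1}}\Pi_{T_{k-1},T_k}<-u$. By \eqref{eq:forget}, the resets with $X_{T_k}<0$ therefore form an initial run and have $\tau_k\le m$. In case (b) there are none, so all $W_k>0$. In case (a), join their intervals into a single interval of length $O(m/n)$ starting at $0$. The path $\zeta$ is nonincreasing there, and Lemma~\ref{lem:merge} with $t_1=0$ gives an approximating path in $\uD^\mu_{<j}$.\qed

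\subsection{Proof of Proposition~\ref{prop:jumps}}

We iterate the following estimate for a single jump.

\begin{lemma}\label{lem:onejump}
Fix $t\in(0,1]$, $x>0$ and a sign $\sigma$, and let
\[
p_n(v)=\lambda_n^{-1}\P_v(m<T_1\le nt-m,\ \sigma W_1>nx).
\]
Then $p_n(v)\le C$ for $|v|\le u$, and $p_n(v)\to t\kappa_\sigma x^{-\alpha}$ uniformly for $|v|\le\sqrt u$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:jumps}]
Let $E_k$ be the event that the conditions in the proposition hold for the first $k$ indices, so that $\P(E_0)=1$. Let $0\le k<j$. The event $E_k$ is determined at the stopping time $T_k+m$. On $\{\tau_{k+1}>m\}$, the restarted chain $X_{T_k,\cdot}$ continues from that time as a copy of \eqref{eq:rec} started in $[-u,u]$. Hence, with $p_n$ taken for $(t_{k+1},x_{k+1},\sigma_{k+1})$,
\[
\P(E_{k+1})=\lambda_n\E\big[p_n(X_{T_k,T_k+m});\ E_k,\ \tau_{k+1}>m\big].
\]
The chain $X_{T_k,T_k+\cdot}$ is independent of $T_1,\dots,T_k$. So \eqref{eq:count}, \eqref{eq:tail} and \eqref{eq:scales} give
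\[
\P\Big(E_k,\ \max_{0\le i\le m}|X_{T_k,T_k+i}|>\sqrt u\Big)\le(Cnu^{-\alpha})^k\cdot Cmu^{-\alpha/2}=o(\lambda_n^k).
\]
On the rest of $E_k$ we have $\tau_{k+1}>m$, and the uniform limit in Lemma~\ref{lem:onejump} applies. Since $p_n$ is bounded,
\[
\P(E_{k+1})=\lambda_n\big(t_{k+1}\kappa_{\sigma_{k+1}}x_{k+1}^{-\alpha}+o(1)\big)\P(E_k)+o(\lambda_n^{k+1}),
\]
and the proposition follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:onejump}]
By changing the signs of $B$ and $v$, we may take $\sigma=+$. Write $h=h_+$, $g=g_+$, $T=T_1$, $l=\lfloor nt\rfloor-m$ and $w=\sqrt{nu}$. Unless stated otherwise, all estimates are uniform in $|v|\le u$.

\medskip
\emph{Step 1: optional stopping.} For $i\ge m$ and $0<y\le u$,
\[
\P_v(|X_i|>y)\le\P(|X_{0,i}|>y/2)+2ua^m/y\le Cy^{-\alpha}.
\]
Since $|X_i|\le u$ on $\{T>i\}$, we obtain
\begin{equation}\label{eq:log}
\E_v[|X_i|^\alpha;\,T>i]\le C\log n,\qquad i\ge m.
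\end{equation}
The same tail bound and Lemma~\ref{lem:basic} show that the variables $g(X_i)\one_{\{T>i\}}$ are uniformly integrable over $n$, $v$ and $i\ge m$. By \eqref{eq:g}, $\E_v[h(X_{i+1})-h(X_i);T>i]=\E_v[g(X_i);T>i]$. Summing over $m\le i<l$ and bounding the two boundary terms by \eqref{eq:log}, we get
\begin{equation}\label{eq:stop}
\E_v[h(X_T);\,m<T\le l]=\sum_{i=m}^{l-1}\E_v[g(X_i);\,T>i]+O(\log n).
\end{equation}
In particular, this is $O(n)$. If $|v|\le\sqrt u$, then
\[
\P_v(T\le n)\le\P(Y_0>\sqrt u/2)+\sum_{i=1}^n\P(|X_{0,i}|>u/2)\to0.
\]
Along any sequence of such $v$ and of $i\in[m,n]$, the law of $X_i=X_{0,i}+v\Pi_{0,i}$ tends to $\pi$. By uniform integrability, the summands in \eqref{eq:stop} therefore converge uniformly to $\int g\,d\pi$. So \eqref{eq:stop} equals $nt\int g\,d\pi+o(n)$, uniformly for $|v|\le\sqrt u$.

\medskip
\emph{Step 2: large overshoots.} Since $\E A^\alpha\log^+A<\infty$, we have $\E[A^\alpha;A>z]=o(1/\log z)$. Also $w/u=n^{\eta/2}$ and $|Ay+B|\le2\max(A|y|,|B|)$. Thus, uniformly for $|y|\le u$,
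\begin{equation}\label{eq:over}
\begin{split}
\E\big[|Ay+B|^\alpha;\,|Ay+B|>w\big]
&\le2^\alpha|y|^\alpha\E\big[A^\alpha;A>\tfrac w{2u}\big]+2^\alpha\E\big[|B|^\alpha;|B|>\tfrac w2\big]\\
&=o(1)\,\big(1+|y|^\alpha/\log n\big).
\end{split}
\end{equation}
Apply this with $y=X_i$ on $\{T>i\}$, sum over $m\le i<l$, and use \eqref{eq:log}. This gives
\begin{equation}\label{eq:over2}
\E_v\big[|X_T|^\alpha;\,m<T\le l,\ |X_T|>w\big]=o(n).
\end{equation}

\emph{Step 3: the perpetuity.} Uniformly for $|y|>u$,
\begin{equation}\label{eq:perp}
n^\alpha\P(y\hat Y_0>nx)=\big(C_\infty x^{-\alpha}+o(1)\big)h(y)+O\big(|y|^\alpha\one_{\{|y|>w\}}\big).
\end{equation}
This is trivial for $y<0$, and follows from \eqref{eq:tail} for $y>w$. For $u<y\le w$, the ratio $nx/y$ lies between $xn^{\eta/2}$ and $xn^\eta$. The claim then follows from \eqref{eq:Ytail}, because $\hat Y_0\le Y_0$ and $\P(Y_0-\hat Y_0>1)\le Ca^m$.

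Now $W_1=X_T\hat Y_T$, and $\hat Y_T$ is a copy of $\hat Y_0$ that is independent of $(T,X_T)$. Hence \eqref{eq:perp} and \eqref{eq:over2} give
\[
p_n(v)=\big(C_\infty x^{-\alpha}+o(1)\big)\,n^{-1}\E_v[h(X_T);\,m<T\le l]+o(1).
\]
Both claims now follow from Step 1 and \eqref{eq:kappa}.
\end{proof}

This completes the proof of Theorems~\ref{thm:one} and~\ref{thm:two}.

\section{Proofs of Section~\ref{sec:cycle}}\label{sec:pfcycle}

Write $r=r_1$. We realize the split chain by tossing the regeneration coin after each step, with the appropriate conditional probability given that step. Then $r$ is a stopping time, and $(A_{i+1},B_{i+1})$ is independent of the history up to time $i$. We use the following standard facts \cite{an,mt,nummelin}: $|X_{r-1}|\le d$, the law of $X_r$ is $\phi$, the tail of $r$ is geometrically bounded, and
\begin{equation}\label{eq:cycle}
\E\sum_{i=0}^{r-1}f(X_i)=\E r\int f\,d\pi\qquad\text{for }f\in L^1(\pi).
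\end{equation}
Taking $v=0$ in \eqref{eq:minor} shows that $\E|X_0|^\alpha\le\E|B|^\alpha/\theta<\infty$.

The geometric tail follows from the drift inequality $\E_v|X_1|\le a|v|+\E|B|$ as soon as bounded sets are small \cite[Chapter 15]{mt}. If $\P(A=0)>0$, the whole line is small. Otherwise $\pi$ has no atoms \cite[Section 2.5]{bdm}, so $\pi(-d,d)>0$. Then, for large $i$, the probability that $X_{0,i}+v\Pi_{0,i}$ lies in $(-d,d)$ is bounded below uniformly over any given bounded set of $v$, and that set is small by \eqref{eq:minor}.

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
By symmetry we treat the sign $+$. We use the notation of the proof of Lemma~\ref{lem:onejump}, with $j=1$. Let $S$ be either $T$ or a constant. Stop the martingale $h(X_i)-\sum_{s=0}^{i-1}g(X_s)$ at $S\wedge r\wedge i$ and let $i\to\infty$. The term $\E[h(X_i);S\wedge r>i]$ tends to zero, and $\E h(X_r)=\E h(X_0)$, so
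\[
\E[h(X_S);\,S<r]=\E[h(X_r);\,S<r]+\E\sum_{i=0}^{S\wedge r-1}g(X_i).
\]
Since $T\to\infty$ almost surely, dominated convergence and \eqref{eq:cycle} give
\begin{equation}\label{eq:twolimits}
\lim_{n\to\infty}\E[h(X_T);\,T<r]=\lim_{i\to\infty}\E[h(X_i);\,i<r]=\E r\int g\,d\pi.
\end{equation}

\emph{The tail of $\mathfrak R$.} By \eqref{eq:over} and \eqref{eq:cycle},
\[
\E[|X_T|^\alpha;\,T<r,|X_T|>w]\le\E[|X_0|^\alpha;|X_0|>w]+o(1)\int_{[-u,u]}\Big(1+\frac{|y|^\alpha}{\log n}\Big)\pi(dy)=o(1).
\]
Hence \eqref{eq:perp} and \eqref{eq:twolimits} give, for every $x>0$,
\begin{equation}\label{eq:Wcycle}
n^\alpha\P(T<r,\ W_1>nx)\to\kappa_+x^{-\alpha}\E r.
\end{equation}
Discard the event $r>m$, and the event that $T<m$ and $\max(|X_{T,s}|,Y_s)>\sqrt u$ for some $s\in(T,T+m]$. By \eqref{eq:tail} and \eqref{eq:scales}, their total probability is at most $Ce^{-cm}+Cm^2u^{-3\alpha/2}=o(n^{-\alpha})$. On what remains, $T\ge r$ implies $|\mathfrak R|\le mu$. If $T<r$, then $T<r-1<T+m<T_2$, and \eqref{eq:decomp} gives
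\[
|\mathfrak R-W_1|\le mu+|X_T|\Pi_{T,r-1}Y_{r-1}=mu+|X_{r-1}-X_{T,r-1}|\,Y_{r-1}\le mu+(d+\sqrt u)\sqrt u.
\]
Thus $\mathfrak R=W_1\one_{\{T<r\}}+o(n)$ there. Letting $x\to1$ from both sides in \eqref{eq:Wcycle} yields $n^\alpha\P(\mathfrak R>n)\to\kappa_+\E r$. By monotonicity, the same limit holds along the reals.

\medskip
\emph{The formula involving $Z$.} Let $A>0$ almost surely, and put $Z_i=X_i/\Pi_{0,i}$, the $i$-th partial sum of $Z$. Then $\E[h(X_i);i<r]=\E^\alpha[h(Z_i);i<r]$. We dominate $Z_i$ as in \cite{cv,crz}. On $\{i<r\}$,
\[
|Z_i|\le|X_0|+\sum_{s\ge1}\frac{|B_s|}{\Pi_{0,s}}\one_{\{r\ge s\}}.
\]
By Minkowski's inequality, the $L^\alpha(\P^\alpha)$ norm of the right side is at most
\[
(\E|X_0|^\alpha)^{1/\alpha}+(\E|B|^\alpha)^{1/\alpha}\sum_{s\ge1}\P(r\ge s)^{1/\alpha}<\infty.
\]
Dominated convergence and \eqref{eq:twolimits} give $\E^\alpha[h(Z);r=\infty]=\E r\int g\,d\pi$. Multiplying by $C_\infty$ finishes the proof.
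\end{proof}

\begin{thebibliography}{99}

\bibitem{an}
K.~B. Athreya and P.~Ney.
A new approach to the limit theory of recurrent Markov chains.
\emph{Trans. Amer. Math. Soc.}, 245:493--501, 1978.

\bibitem{at}
F.~Avram and M.~S. Taqqu.
Weak convergence of sums of moving averages in the $\alpha$-stable domain of attraction.
\emph{Ann. Probab.}, 20(1):483--503, 1992.

\bibitem{bw}
F.~Baeriswyl and O.~Wintenberger.
Sample-path large deviations for functionals of Poisson cluster processes.
arXiv:2504.17363, 2025.

\bibitem{bjmw}
K.~Bartkiewicz, A.~Jakubowski, T.~Mikosch, and O.~Wintenberger.
Stable limits for sums of dependent infinite variance random variables.
\emph{Probab. Theory Related Fields}, 150:337--372, 2011.

\bibitem{blwz}
J.~Blanchet, R.~J.~A. Laeven, X.~Wang, and B.~Zwart.
Sample path large deviations for multivariate heavy-tailed Hawkes processes and related L\'evy processes.
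arXiv:2504.01119, 2025.

\bibitem{bdm}
D.~Buraczewski, E.~Damek, and T.~Mikosch.
\emph{Stochastic models with power-law tails: The equation $X=AX+B$}.
Springer, 2016.

\bibitem{bdmz}
D.~Buraczewski, E.~Damek, T.~Mikosch, and J.~Zienkiewicz.
Large deviations for solutions to stochastic recurrence equations under Kesten's condition.
\emph{Ann. Probab.}, 41(4):2755--2790, 2013.

\bibitem{crz}
B.~Chen, C.-H. Rhee, and B.~Zwart.
Sample-path large deviations for a class of heavy-tailed Markov-additive processes.
\emph{Electron. J. Probab.}, 29, no.~53, 1--44, 2024. arXiv:2010.10751.

\bibitem{cv}
J.~F. Collamore and A.~N. Vidyashankar.
Tail estimates for stochastic fixed point equations via nonlinear renewal theory.
\emph{Stochastic Process. Appl.}, 123(9):3378--3429, 2013.

\bibitem{dtw}
C.~Dombry, C.~Tillier, and O.~Wintenberger.
Hidden regular variation for point processes and the single/multiple large point heuristic.
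\emph{Ann. Appl. Probab.}, 32(1):191--234, 2022.

\bibitem{goldie}
C.~M. Goldie.
Implicit renewal theory and tails of solutions of random equations.
\emph{Ann. Appl. Probab.}, 1(1):126--166, 1991.

\bibitem{hult}
H.~Hult, F.~Lindskog, T.~Mikosch, and G.~Samorodnitsky.
Functional large deviations for multivariate regularly varying random walks.
\emph{Ann. Appl. Probab.}, 15(4):2651--2680, 2005.

\bibitem{kesten}
H.~Kesten.
Random difference equations and renewal theory for products of random matrices.
\emph{Acta Math.}, 131:207--248, 1973.

\bibitem{kks}
H.~Kesten, M.~V. Kozlov, and F.~Spitzer.
A limit law for random walk in a random environment.
\emph{Compositio Math.}, 30:145--168, 1975.

\bibitem{lrr}
F.~Lindskog, S.~Resnick, and J.~Roy.
Regularly varying measures on metric spaces: Hidden regular variation and hidden jumps.
\emph{Probab. Surv.}, 11:270--314, 2014.

\bibitem{mt}
S.~Meyn and R.~L. Tweedie.
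\emph{Markov chains and stochastic stability}.
Cambridge University Press, 2nd edition, 2009.

\bibitem{mw}
T.~Mikosch and O.~Wintenberger.
Precise large deviations for dependent regularly varying sequences.
\emph{Probab. Theory Related Fields}, 156:851--887, 2013.

\bibitem{nagaev}
A.~V. Nagaev.
Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold. I.
\emph{Theory Probab. Appl.}, 14(1):51--64, 1969.

\bibitem{nummelin}
E.~Nummelin.
\emph{General irreducible Markov chains and non-negative operators}.
Cambridge University Press, 1984.

\bibitem{rbz}
C.-H. Rhee, J.~Blanchet, and B.~Zwart.
Sample path large deviations for L\'evy processes and random walks with regularly varying increments.
\emph{Ann. Probab.}, 47(6):3551--3605, 2019.

\bibitem{whitt}
W.~Whitt.
\emph{Stochastic-process limits}.
Springer, 2002.

\end{thebibliography}

\end{document}
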